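# Dynamic LZ77 in Compressed Space, with the Full Update–Query Trade-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boneh, Golan and Kraus maintain the LZ77 factorization of a length-$n$ string under edits with $\tilde O(n^{2/3})$ update time, $\tilde O(1)$ query time and $\tilde O(n)$ space. We reduce the space to $\tilde O(z)$ and the update time to $\tilde O(\min(z,n^{2/3}))$, where $z$ is the current number of phrases. This solves their main open problem. We also give a trade-off between update and query time. Any polynomial improvement at any point of the trade-off, even for binary strings, would give an exponential speed-up for the satisfiability of arbitrary Boolean formulas. Finally, we obtain polylogarithmic bounds for sliding windows and for $(1\pm\varepsilon)$-approximation of $z$.

## 1. Introduction

The LZ77 factorization parses a string $S[1..n]$ from left to right. Each phrase is the longest prefix of the remaining text that also has an occurrence starting earlier, or a single letter if there is no such nonempty prefix. Let $z=z(S)$ be the number of phrases.

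An *edit* inserts, deletes or substitutes one letter. A *query* asks for the $i$th phrase, the phrase containing position $i$, or $z(S[1..i])$.

We use the word RAM. Strings are nonempty, lengths are at most $N$, letters have $O(\log N)$ bits, and $\tilde O$ hides factors polylogarithmic in $N$. Space is the number of words in use.

### Previous results

The best known bounds are due to Boneh, Golan and Kraus [BGK]. In $\tilde O(n)$ space they achieve either $\tilde O(n^{2/3})$ update time with $\tilde O(1)$ query time, or $\tilde O(1)$ update time with $\tilde O(z)$ query time. Nishimoto et al. [NIIBT] maintain a grammar of size $\tilde O(z)$ from which the factorization can be recomputed in $\tilde O(z)$ time. For appending letters and deleting the first letter, Bannai, Charalampopoulos and Radoszewski [BCR] achieve $\tilde O(\sqrt n)$ amortized time.

[BGK] leave the following two questions open, and call the first "a major open problem".

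1. Can their time bounds, or any sublinear bounds, be achieved in $\tilde O(z)$ space?
2. Is $\tilde O(1)$ update time possible with $O(n^{1-\varepsilon})$ query time?

Under the Strong Exponential Time Hypothesis (SETH), and over a large alphabet, they show that updates and queries cannot both take $O(n^{2/3-\varepsilon})$ time, or both $O(z^{1-\varepsilon})$ time. Refutations of SETH were announced in October 2026 (see the account in [Chu]). If these are correct, those lower bounds are vacuous.

### New results

**Theorem 1.** There are deterministic data structures with $\tilde O(n)$ preprocessing time, $\tilde O(z)$ space at all times, and the following worst-case bounds.

- **(a)** Update time $\tilde O(\min(z,n^{2/3}))$ and query time $\tilde O(1)$.
- **(b)** For any fixed integer parameter $m\ge1$, update time $\tilde O(\min(z,m^2))$ and query time $\tilde O(\min(z,1+n/m))$.

Part (a) strengthens the main theorem of [BGK] and answers Question 1.

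A *formula* has binary AND and OR gates, literals at its leaves, and arbitrary depth.

**Theorem 2.** Let $0<\zeta\le1$ and $\alpha,\beta\ge0$ satisfy
$$\alpha<\min(\zeta,2/3),\qquad \beta<\min(\zeta,1-\alpha/2).$$
Suppose that a data structure with polynomial preprocessing time supports substitutions in $O(n^\alpha)$ time and reports $z$ in $O(n^\beta)$ time, on binary strings with $z\le n^\zeta$. Then the following hold for some $\eta>0$.

- **(i)** A formula $\Phi(x,y)$ with $s$ leaves and a list of $A$ assignments to $x$ can be preprocessed in polynomial time so that, given $y$, the number of listed $x$ with $\Phi(x,y)=1$ is found in $A^{1-\eta}s^{O(1)}$ time.
- **(ii)** The satisfying assignments of a formula with $v$ variables and $s$ leaves can be counted in $2^{(1-\eta)v}s^{O(1)}$ time.

Theorem 1 attains every other pair $(\alpha,\beta)$, up to polylogarithmic factors.

Conclusion (ii) covers formulas of size $2^{o(v)}$. It would refute NC-SETH [AHVW], the hypothesis that satisfiability of polynomial-size, polylogarithmic-depth circuits needs $2^{(1-o(1))v}$ time. This hypothesis is weaker than SETH. The announced algorithms concern bounded-width CNF formulas, and I know of no refutation of NC-SETH.

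Under NC-SETH, the two theorems therefore determine the whole trade-off for every $\zeta$, and Question 2 has a negative answer. We do not lower the exponent $2/3$ for poorly compressible strings; Theorem 2 shows what that would require.

**Theorem 3.** Each of the following is possible in $\tilde O(z)$ space.

- **(a)** If every update appends a letter or deletes the first letter, queries take $\tilde O(1)$ time and all updates take $\tilde O(t)$ total time, where $t$ is the initial length plus the number of updates.
- **(b)** Under arbitrary edits, each taking $\tilde O(1)$ time, one can estimate $z$ within a factor $1\pm\varepsilon$ in $\tilde O(\varepsilon^{-3})$ time with high probability, for any $0<\varepsilon\le1$.

Part (a) improves the $\tilde O(\sqrt n)$ bound of [BCR]. It also finds the most compressible rotation of a string in $\tilde O(n)$ time, compared with their $\tilde O(n^{3/2})$.

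### Tools

We use two published data structures.

- **(T1)** [WL] A set of $k$ points in three dimensions supports insertion, deletion and counting in a box using polylogarithmic worst-case time and comparisons, in $\tilde O(k)$ space.
- **(T2)** [AHLT] A forest with edge weights supports link, cut, path-weight queries and finding the $j$th node of a path in logarithmic worst-case time and linear space.

Stored text positions are kept as differences in balanced trees. Thus all positions beyond an edit can be shifted in $\tilde O(1)$ time.

## 2. Minimal novel fragments

A *fragment* $[a,b]$ is the occurrence $S[a..b]$. It is **novel** if $a<b$ and $S[a..b]$ has no occurrence starting before $a$. Otherwise it is **old**. In particular, single letters are old. A fragment containing a novel fragment is novel.

Let $e(i)$ be the least $j$ such that $[i,j]$ is novel, or $n+1$ if there is none. A phrase starting at $i$ is exactly $[i,e(i)-1]$. The function $e$ is nondecreasing, so greedy parsing partitions any fragment into the fewest possible old fragments.

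The *gap* $p$ lies between positions $p$ and $p+1$. The fragment $[a,b]$ *crosses* it if $a\le p<b$. Since phrases are old, every novel fragment crosses a phrase boundary.

Let $M=M(S)$ be the set of inclusion-minimal novel fragments, called *members*. No member contains another, so their left and right ends are in the same order. Hence:

> $e(i)$ is the right end of the first member whose left end is at least $i$, or $n+1$ if there is none.

The members essentially correspond to the irreducible values of the longest-previous-factor array, studied for example in [BCG+].

The next proof uses two heavy-path decompositions, as in [BGK]. It charges a fragment to every gap it crosses, as in the bounds on irreducible LCP values in [KK]. This combination needs no periodicity analysis.

**Lemma 4.** For every $L\ge2$,
$$\sum_{F\in M,\ |F|\le L}(|F|-1)=O(\min(n,Lz)\log^2 n).$$

*Proof.* Fewer than $z$ members have length 2. It remains to count the pairs $(F,p)$ where $F\in M$, $3\le|F|\le L$, and $F$ crosses $p$.

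Let $I$ be the set of gaps in $\{0,\dots,n\}$ within distance $L$ of a phrase boundary. Then $|I|=O(\min(n,Lz))$. If $[a,b]$ is novel and has length at most $L$, all gaps $a-1,\dots,b$ belong to $I$.

Build the uncompacted trie of the reversed prefixes $S[1..q]$ and the uncompacted trie of the suffixes $S[q+1..n]$, for $q\in I$. For a node $u$ of the first trie and a node $v$ of the second, say that $q$ *covers* $(u,v)$ if $u$ and $v$ lie on the two root paths of $q$.

Given $(F,p)$ with $F=[a,b]$, let $u$ spell the reverse of $S[a..p]$ and let $v$ spell $S[p+1..b]$. Then:

1. The smallest element of $I$ covering $(u,v)$ is $p$, because $F$ is novel. In particular, $(u,v)$ determines $(F,p)$.
2. Both $(\mathrm{parent}(u),v)$ and $(u,\mathrm{parent}(v))$ are covered by elements of $I$ smaller than $p$. Indeed, $[a+1,b]$ and $[a,b-1]$ are old and have length at least 2. Their leftmost occurrences are therefore earlier and novel, so the gaps corresponding to $p$ in those occurrences lie in $I$.

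Decompose both tries into heavy paths. Each trie has $O(n^2)$ nodes, so a root path meets $O(\log n)$ heavy paths.

Fix heavy paths $\pi$ and $\rho$, one in each trie. View $\pi\times\rho$ as a grid ordered coordinatewise by depth. Each $q$ covers a possibly empty rectangle anchored at the origin. Let $k(\pi,\rho)$ be the number of nonempty rectangles, and add them in increasing order of $q$. By properties 1 and 2, the cell of $(F,p)$ is a minimal uncovered cell just before $p$ is added.

Initially there is one minimal uncovered cell. Adding $[0,x]\times[0,y]$ creates at most two more: a newly minimal cell must lie in row $x+1$ or column $y+1$, and a row or column contains at most one minimal cell. So this grid accounts for at most $3k(\pi,\rho)$ pairs. Finally, $\sum_{\pi,\rho}k(\pi,\rho)=O(|I|\log^2n)$. ∎

**Corollary 5.** We have $|M|=O(z\log^3n)$, and only $O((n/h)\log^2n)$ members are longer than $h$.

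*Proof.* For each power of two $L$, Lemma 4 allows $O(z\log^2n)$ members with length in $(L/2,L]$. For the second claim, take $L=n$. ∎

## 3. Leftmost occurrences in compressed space

**Lemma 6.** A string $T$ can be maintained deterministically in $\tilde O(z(T))$ space so that each of the following takes $\tilde O(1)$ worst-case time:

- applying an edit;
- computing the longest common prefix of two fragments;
- finding the leftmost occurrence of a given fragment's string.

The structure also maintains a sorted set $\Gamma$ of $O(z(T)\log^3N)$ gaps such that every novel fragment crosses a gap of $\Gamma$. An edit changes $|\Gamma|$ by $\tilde O(1)$.

The construction follows locally consistent parsing [CV, MSU] and grammar-based indexing [NIIBT]. We give the details because we need leftmost occurrences and worst-case bounds.

### The parse tree

Level 0 consists of the letters of $T$, each labelled by itself. The nodes of level $h+1$ are obtained by cutting the level-$h$ label sequence $x_1,\dots,x_t$ into blocks.

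- **Even $h$.** Cut between unequal labels. A block $x^k$ is a *run node*, with *rule* $(x,k)$.
- **Odd $h$.** Adjacent labels now differ. Let $c_i=2k+(\text{bit }k\text{ of }x_i)$, where $k$ is the lowest bit at which $x_i$ and $x_{i+1}$ differ. Cut after $x_i$ exactly when $2\le i\le t-2$ and $c_i>\max(c_{i-1},c_{i+1})$. A block's rule is its list of labels.

Nodes of one level receive equal $O(\log N)$-bit labels exactly when their rules are equal. A *symbol* is a pair consisting of a level and a label.

For odd $h$ we have $c_i\ne c_{i+1}$ and $c_i=O(\log N)$. So blocks have length $O(\log N)$, and length at least 2 unless $t=1$. Thus level $H=2\lceil\log_2N\rceil$ is a single root. At every level, a block consists of $O(\log N)$ runs of equal labels. Each cut decision depends only on the two nodes on either side of the gap and on whether they exist.

We store each symbol's rule and expansion length, together with a search tree mapping rules to symbols. A descent from the root finds the level-$h$ node containing any given position in $\tilde O(1)$ time.

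### Local consistency

Let $F$ be an occurrence of a string $P$. Identify the gaps it crosses with the offsets $1,\dots,|P|-1$. Let $B_h$ be the set of those offsets that separate level-$h$ nodes. Write $X^\circ$ for a set $X$ with its minimum and maximum removed, and define
$$G_0=B_0,\qquad Q_h=G_h^\circ\cap B_{h+1},\qquad G_{h+1}=Q_h^\circ .$$
Let $\Lambda$ consist of all removed minima and maxima, so $|\Lambda|\le4H$.

Let $C_0$ be the leaves of $F$. Let $C_{h+1}$ be the level-$(h+1)$ nodes between $\min Q_h$ and $\max Q_h$, with no nodes if $|Q_h|\le1$. Then $G_h$ is the set of gaps between consecutive nodes of $C_h$. Two properties follow.

**(L1)** *The set $\Lambda$, and the labels and offsets of the nodes of each $C_h$, are the same for all occurrences of $P$.* This follows by induction on $h$. A gap in $G_h^\circ$ has two nodes of $C_h$ on each side, so $C_h$ determines whether it is cut.

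**(L2)** *We have $G_h\subseteq B_h\subseteq G_h\cup\Lambda$.* This follows by induction from the definitions, since $B_{h+1}\subseteq B_h$. Consequently, if $B_h\neq\emptyset$ then $\min B_h\in\Lambda$: if this minimum lies in $G_h$, it equals $\min G_h$.

The extremes of all $G_h$ and $Q_h$, and hence $\Lambda$, are found with $O(H)$ descents.

The nodes of $C_h$ that are not children of nodes of $C_{h+1}$ lie in at most four blocks. We can therefore list them, over all levels and in run-length form, in $\tilde O(1)$ time. They tile $F$, and by (L1) the list depends only on $P$. Comparing such lists tests equality of fragments. Binary search then gives longest common prefixes, and lexicographic comparisons of fragments or of their reversals.

### The number of symbols

A node is *primary* if it is the leftmost node with its symbol. The parent of a primary node is primary.

Let $F$ be a phrase with an earlier occurrence. By (L1), no node of $C_h$ is primary. By (L2), at most $|\Lambda|+1$ other level-$h$ nodes meet $F$. Every other phrase is a single letter and meets one node per level. Hence there are $O(z(T)\log^2N)$ symbols.

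### Finding the leftmost occurrence

Take each primary node $v$ and each gap $p$ between consecutive children of $v$. For a run node, take only the first such gap. Create a point with three coordinates:

1. the reversed string of the child ending at $p$;
2. the string from $p+1$ to the end of $v$;
3. the number $p$.

Let $\Gamma$ be the set of these gaps. There are $O(z(T)\log^3N)$ points.

Let $F$ be the leftmost occurrence of $P$, where $|P|\ge2$, and let $v$ be the lowest node containing $F$. Then $v$ is primary, since otherwise $P$ would occur earlier. Let $p$ be the first gap between children of $v$ that $F$ crosses. If $v$ is a run node, $p$ is its first gap, since otherwise $F$ could be shifted left by one child. Thus $p\in\Gamma$. By (L2), the offset of $p$ in $F$ belongs to $\Lambda$.

To answer a query, compute $\Lambda$ from the given occurrence of $P$, which is valid by (L1). For each $d\in\Lambda$, consider the points whose first coordinate starts with the reverse of $P[1..d]$ and whose second starts with $P[d+1..|P|]$. Find the least $p$ among them. Every such point certifies an occurrence starting at $p-d+1$, and we have shown that the leftmost occurrence is certified. Return the smallest start found. If $|P|=1$, return the primary leaf.

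To implement this search, keep the points in three balanced trees, one sorted by each coordinate. Each prefix condition defines an interval, found by binary search. Use (T1), comparing points by their ranks in these trees, and binary search on the third coordinate.

If (T1) temporarily retains a deleted point, that point keeps its place in the three trees as a dummy. String searches skip dummies using subtree counts. Thus (T1) always sees a consistent order.

### Edits

The old and new level-$h$ sequences have the forms $U_hD_hV_h$ and $U_hD'_hV_h$, where the nodes of $U_h$ and $V_h$ survive unchanged and $|D_h|,|D'_h|\le4h+1$. This is clear for $h=0$. For the induction step, blocks inside $U_h$ that avoid its last two nodes are unchanged. So are blocks inside $V_h$ that avoid its first two nodes. At most $|D_h|+4$ old blocks and $|D'_h|+4$ new blocks remain.

To compute $D'_{h+1}$, expand the rules of $D_{h+1}$ in run-length form, replace $D_h$ by $D'_h$, and cut again. Neighbouring labels are read from the old tree. Look up each resulting rule, and assign the smallest unused label if it is new. Over all levels this takes $\tilde O(1)$ time.

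Call the $\tilde O(1)$ symbols occurring in some $D_h$ or $D'_h$ *affected*. All other symbols keep their primary nodes, and their points keep their relative order in every coordinate.

For each symbol $x$ we maintain a search tree of the symbols whose rules mention $x$, ordered by the positions of their primary nodes. If $y$ is first in this tree, the primary node of $x$ is the first $x$-child of the primary node of $y$.

On an edit, remove all affected symbols from these search trees, delete their points, and shift the stored positions. Then process the affected symbols from the top level down:

- The new root has position 1.
- Any other symbol whose search tree is empty no longer occurs and is discarded.
- Every remaining symbol obtains its primary node by the rule above.

Each retained symbol is reinserted into its children's search trees before the next level is processed. Finally, insert the points of the retained affected symbols. This takes $\tilde O(1)$ time and proves Lemma 6. ∎

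Cutting at all gaps of $\Gamma$ gives old fragments, so $z(T)\le|\Gamma|+1$. Hence one edit changes $z$ by at most a polylogarithmic factor. We need not distinguish its values before and after an edit in our bounds.

## 4. Proof of Theorem 1

### Basic operations

Keep two copies of Lemma 6, both storing $SS$. Note that $z(SS)\le z+1$. When an edit turns $S$ into $S'$, first change the copies to $SS'$ and $S'S$. At the end of the update, change both to $S'S'$.

During the update, we can thus take any fragment of $S$ or $S'$ and find its leftmost occurrence in either string, or learn that there is none. In either string, each of the following takes $\tilde O(1)$ time:

- testing novelty, and hence membership in $M$;
- computing $e(i)$, by binary search;
- finding the first member whose left end is at least $i$.

For the last operation, if $e(i)\le n$, the answer is $[a,e(i)]$ for the largest $a$ that makes this fragment novel. By Corollary 5, we can therefore list $M$ in $\tilde O(z)$ time.

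### Answering queries from $M$

We use a compressed version of the dynamic tree of [BCR]. Store a set $K$ of intervals, together with the sentinel interval $[n,n+1]$. Each interval $[a,b]$ has a *departure* node at $a$ and an *arrival* node at $b$. Add one more arrival at position 1.

Sort the nodes by position, with arrivals first in case of ties, and define a tree:

- The parent of a departure is its own arrival, by an edge of weight 1.
- The parent of an arrival is the next node in the sorted list, by an edge of weight 0.

Inserting or deleting an interval changes $O(1)$ edges, so it takes $\tilde O(1)$ time by (T2). The sentinel and the extra arrival are removed before each edit and restored afterwards.

Suppose $K=M$. From an arrival at $i\le n$, the path to the root reaches the first departure at a position at least $i$. It then follows a weight-1 edge to an arrival at $e(i)$. So the weight-1 edges on the path from position 1 correspond to the phrases in order.

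Both position and accumulated weight are nondecreasing along this path. Binary search with (T2) therefore finds the $i$th phrase, or the phrase containing position $i$, in $\tilde O(1)$ time. The rank of the latter phrase is $z(S[1..i])$.

### Long and short members

Call a fragment *short* if its length is at most $m$, and *long* otherwise.

**Lemma 7.** The long members can be listed in $\tilde O(1+n/m)$ time.

*Proof.* Put $h=\lceil m/2\rceil$. For each multiple $c$ of $h$ with $0\le c<n$, list the members $[a,b]$ with $c<a\le c+h$ and $b>c+m$. They are consecutive in $M$, and the first is found by binary search on $e$.

Every long member is listed. Every listed member is listed once and is longer than $m/2$, so there are $\tilde O(n/m)$ of them by Corollary 5. Discard the short ones. ∎

The next lemma adapts the treatment of "light" indices in [BGK].

**Lemma 8.** If $K$ is the set of short members of $M(S)$, it can be changed into the set of short members of $M(S')$ in $\tilde O(m^2)$ time.

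*Proof.* Write $S=XcY$ and $S'=Xc'Y$, where $|c|,|c'|\le1$. A fragment is *stable* if it lies inside $X$ or inside $Y$. Stable fragments exist in both strings, in the same order.

The two strings have $O(m^2)$ short unstable fragments. For each of them, find its leftmost occurrences in $S$ and in $S'$. Let $D$ be the set of stable fragments found.

Suppose a short stable fragment $F$ is novel in one string and old in the other. In the string where it is old, it has an earlier occurrence. That occurrence is unstable, since otherwise it would exist in both strings. In the string where $F$ is novel, $F$ is the leftmost occurrence. Hence $F\in D$.

Membership of $[a,b]$ in $M$ depends only on the novelty of $[a,b]$, $[a+1,b]$ and $[a,b-1]$. So a short stable fragment can change membership only if it is in $D$ or extends a fragment of $D$ by one letter.

Delete the unstable intervals from $K$ and shift the positions. The order of the remaining endpoints is unchanged. Then test membership in $M(S')$ for the short unstable fragments of $S'$, the fragments of $D$, and the short one-letter extensions of fragments of $D$. Correct $K$ accordingly. ∎

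### The data structures

For any threshold $\tau\ge1$, running the greedy parse for up to $\tau$ steps decides whether $z\le\tau$ in $\tilde O(\min(z,\tau))$ time.

**Part (a).** Maintain $K=M$. If $z\le n^{2/3}$, rebuild $K$ after the edit in $\tilde O(z)$ time. Otherwise, put $m=\lceil n^{1/3}\rceil$ and proceed as follows:

1. List and delete the long members of $M(S)$.
2. Apply Lemma 8.
3. List and insert the long members of $M(S')$.

This takes $\tilde O(m^2+n/m)=\tilde O(n^{2/3})$ time.

**Part (b).** Maintain only the short members. On an edit, rebuild if $z\le m^2$, and otherwise apply Lemma 8. On a query, parse directly if $z\le1+n/m$. Otherwise insert the long members, answer the query, and delete them again.

In both parts the space is $\tilde O(z)$ by Corollary 5 and Lemma 6. This includes working space, because Lemma 8 is used only when $m^2=O(z)$. For preprocessing, insert the letters of $S$ one at a time into the structures of Lemma 6, and then list $M$. This takes $\tilde O(n)$ time and $\tilde O(z)$ space, since no prefix of $S$ has more than $z$ phrases. ∎

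## 5. Proof of Theorem 3

**Part (a).** Maintain $K=M$. Appending a letter does not change the novelty of existing fragments. At most one member ends at the new position, and binary search finds it.

Now suppose the first letter of $S$ is deleted, giving $S'$. Keep the coordinates of $S$. Let $\lambda(i)$ be the length of the longest common prefix of $S$ and $S[i..n]$. Call $i\ge2$ a *record* if $\lambda(i)>0$ and $\lambda(i)>\lambda(j)$ for all $1<j<i$.

A fragment changes its novelty only if its sole earlier occurrence starts at position 1. Such a fragment starts at a record, so $e$ changes only at records. A position $a<n$ starts a member exactly when $e(a)<e(a+1)$, and that member is $[a,e(a)]$. It therefore suffices to delete the member starting at 1 and to recompute the members starting at $i-1$ and $i$ for each record $i$.

Each record is found in $\tilde O(1)$ time. If the last record had value $\lambda$, initially 0, the next is the leftmost occurrence of $S[1..\lambda+1]$ in $S'$.

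It remains to count records over all deletions. This is the known $O(t\log t)$ bound on closed repeats [Kos], and we include the argument. Let $W$ be the string of all letters ever present, followed by an end marker. Suppose deleting $W[p]$ produces a record at position $q$ of $W$. Then suffix $p$ has a longer common prefix with suffix $q$ than with any suffix starting between them. This remains true in $W$ because each of the shorter matches ends with a mismatch inside the window.

In the suffix tree of $W$, the leaves $p$ and $q$ are therefore consecutive, in text order, among the leaves below their lowest common ancestor. In a heavy-path decomposition, one of them lies below a light edge leaving that ancestor. Charge the record to that leaf and edge. Each such pair is charged at most twice, and a leaf has $O(\log t)$ light edges above it. There are thus $O(t\log t)$ records in total.

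**Part (b).** Maintain only Lemma 6 for $S$. Fix $\rho=O(\log^3N)$ such that $|\Gamma|\le\rho z$ always holds, and put $k=\lceil2\rho/\varepsilon\rceil$. If $|\Gamma|<k$, then $z\le k$ and we parse directly.

Otherwise, cut $S$ implicitly at every $k$th gap of $\Gamma$. This gives $q=\lfloor|\Gamma|/k\rfloor+1$ pieces. Let $z_j$ be the minimum number of old fragments of $S$ that partition piece $j$. Cutting at all gaps of $\Gamma$ shows that $z_j\le k$, so greedy parsing computes $z_j$ in $\tilde O(k)$ time. Moreover,
$$z\le\sum_jz_j\le z+q-1\le(1+\varepsilon/2)z .$$

The numbers $z_j/k$ lie in $[0,1]$ and have mean at least $z/(2|\Gamma|)\ge1/(2\rho)$. By a Chernoff bound, $O(\rho\varepsilon^{-2}\log N)$ uniform samples estimate their sum within a factor $1\pm\varepsilon/3$ with high probability. The total time is $\tilde O(\varepsilon^{-3})$. ∎

## 6. Proof of Theorem 2

We show that the greedy parse can evaluate arbitrary formulas. From [BGK] we take the idea of using pairs of run lengths to stop gadgets from copying one another.

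### Step 1: formulas as monotone maps

For an integer $t\ge0$ and a bit $\lambda$, define two maps on the nonnegative integers:
$$\mathrm{test}_{t,\lambda}(u)=\begin{cases}u&u<t\\ t+\lambda&u=t\\ u+1&u>t,\end{cases}\qquad \mathrm{merge}_t(u)=\begin{cases}u&u\le t\\u-1&u>t.\end{cases}$$

Define a sequence of instructions $\Pi(\varphi,t)$, applied from left to right:

- For a leaf with value $\lambda$, it is $\mathrm{test}_{t,\lambda}$.
- For $\varphi\wedge\psi$, it is $\Pi(\varphi,t),\ \Pi(\psi,t+1),\ \mathrm{merge}_t$.
- For $\varphi\vee\psi$, it is $\Pi(\varphi,t),\ \Pi(\psi,t),\ \mathrm{merge}_{t+1}$.

Checking the cases $u<t$, $u=t$ and $u>t$ shows by induction that $\Pi(\varphi,t)$ composes to $\mathrm{test}_{t,\lambda}$, where $\lambda$ is the value of $\varphi$.

Take $\Pi(\Phi,0)$ and insert an identity map after every instruction. This gives nondecreasing maps $f_1,\dots,f_r$, with $r=4s-2$, whose composition sends 0 to $\Phi(x,y)$. The state after $k$ steps lies in $[0,k]$. If $f_k$ is a test, its threshold $t$ is less than $k$.

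A *$y$-test* is a test whose leaf is a literal of $y$. For fixed $x$, let $f_k^0$ be $f_k$ with the tested bit replaced by 0 if it is a $y$-test, and let $f_k^0=f_k$ otherwise. Then $f^0_k\le f_k$, and $f_k^0$ does not depend on $y$.

### Step 2: the string

Suppose the list has $gm^2$ assignments. Split it into $g$ groups of size $m^2$. Put $R=r+1$ and $L=R+m$. Within each group, index the assignments by the pairs $(i,j)\in\{R+1,\dots,L\}^2$.

Every $\#$ below is a distinct letter that occurs once, so it forms a phrase by itself.

**Header.** For each group and each $y$-test, take three new letters $a,b,c$ and write
$$a^Rcb^L\,\#\,a^Lcb^R\,\#\,a^L\,\square\,b^L\,\#.$$
The *switch* $\square$ is $c$ ("on") if the tested literal is true. Otherwise it is a letter used nowhere else ("off"). Only the switches depend on $y$.

**Gadgets.** Consider an assignment $x$ with index $(i,j)$. Put $o_0=1$. Put $o_k=o_{k-1}+i+j$ if $f_k$ is a $y$-test, and $o_k=o_{k-1}+R$ otherwise. For $0\le u\le k\le r$, let $p(k,u)=o_k+u$. These positions increase strictly with the lexicographic order of $(k,u)$.

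Define a word $Z$ of length $p(r,0)$. For each $y$-test $f_k$ with threshold $t$, the positions from $p(k-1,t)$ to $p(k,t)$ hold the *sensor* $a^icb^j$, using the letters of this group and test. Every other position holds a new *private* letter. Because of the identity instructions, the sensors lie inside $Z$ and are separated by private letters.

For $0\le u<k\le r$, define the *dictionary word*
$$Z_{k,u}=Z[\,p(k-1,u)\,..\,p(k,f_k^0(u))-1\,],$$
truncated at the end of $Z$. The gadget of $x$ lists all its dictionary words, each followed by $\#$, and ends with $Z\#$.

The string $S_y$ is the header followed by all gadgets. Within each group the gadgets appear in lexicographic order of $(i,j)$. The string has length at most $gm^3s^{O(1)}$ and has at most $gm^2s^{O(1)}$ runs of equal letters.

**Lemma 9.** For a number $C$ independent of $y$,
$$z(S_y)=C+(\text{number of off switches})-(\text{number of listed }x\text{ with }\Phi(x,y)=1).$$

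*Proof.* **Header.** The parses of the first two words of each header triple do not depend on $y$. The third word is parsed as $a^Lcb^R\mid b^m$ if its switch is on, and as $a^L\mid\square\mid b^L$ if it is off. So each off switch adds one phrase.

**Sensors.** No dictionary word contains a whole sensor of its gadget. Indeed, suppose $Z_{k,u}$ contains the sensor of test $k'$, with threshold $t$. Comparing endpoints gives $k=k'$, $u\le t$ and $f_k^0(u)>t$. This is impossible, since $f_k^0(t)=t$.

Every earlier gadget of the same group has a smaller $i$ or a smaller $j$. So the sensor in $Z$ is the first occurrence of $a^icb^j$ after the header. Since $i,j>R$, the sensor is old exactly when its switch is on.

**Dictionary words.** The sensors are the only fragments after the header whose novelty depends on $y$. To see this, note that such a fragment must, for some $y$, have an occurrence containing a switch. It is therefore $a^{i'}cb^{j'}$ with $i',j'\le L$. If $\min(i',j')\le R$, it occurs in a fixed header word. Otherwise its first occurrence after the header is the sensor of gadget $(i',j')$, and all later occurrences are always old.

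Hence the dictionary words contribute a number of phrases that is independent of $y$.

**The word $Z$.** Let $u$ be the state after $k-1$ instructions. We claim that a phrase starting at $p(k-1,u)$ ends at $p(k,f_k(u))-1$.

That fragment is old. If $f_k(u)=f_k^0(u)$, it equals $Z_{k,u}$. Otherwise it is a sensor whose switch is on.

It remains to show that its extension $F=[p(k-1,u),p(k,f_k(u))]$ is novel. There are three cases.

- If $F$ contains the final $\#$, it is novel.
- If $F$ lies in $Z$ and contains a private letter, any earlier occurrence is an aligned copy inside some $Z_{k',u'}$. Comparing endpoints gives $k'=k$, $u'\le u$ and $f_k^0(u')>f_k(u)$. This contradicts $f_k^0(u')\le f_k^0(u)\le f_k(u)$.
- Otherwise $F$ lies inside one sensor. Comparing endpoints shows that this is the sensor of $f_k$, and that its threshold satisfies $t\le u$ and $f_k(u)\le t$. So $u=t$ and the switch is off. Then $F$ is the whole sensor, which is novel.

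This proves the claim. After $r$ phrases the parse is at $p(r,\Phi(x,y))$. This is the final $\#$ if $\Phi(x,y)=1$, and the last letter of $Z$ otherwise. So $Z$ contributes $r+1-\Phi(x,y)$ phrases. ∎

### Step 3: a binary alphabet

Let $\Delta$ list all letters that can occur, each followed by a common new separator letter. Write each letter $c$, including the separator, as $w$ bits $c_1\dots c_w$. Encode it by the codeword $E(c)=h_0(c)h_1(c)$, whose halves are
$$h_b(c)=11\,0b\,0c_1\,0c_2\cdots0c_w\,0 .$$

**Lemma 10.** Over all strings $S$ on the listed letters with the same first two letters, $z(E(\Delta S))-z(S)$ is constant.

*Proof.* The pattern $11$ occurs only at the starts of halves. So every occurrence of $h_b(c)$ is the corresponding half of a codeword $E(c)$.

No phrase starts in the second half of a codeword of $S$. To see this, consider the phrase containing the last bit of the first half. If it starts inside the codeword, it reaches the end of the codeword, which occurs in $E(\Delta)$. Otherwise it contains the whole first half, and its earlier occurrence continues with the same second half.

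Now consider a phrase starting in the first half of the $i$th codeword of $S$, and let $e$ refer to $S$. The phrase reaches the end of codeword $e(i)-1$, because $S[i..e(i)-1]$ occurs earlier in $\Delta S$.

If $e(i)\le|S|$, the phrase cannot contain the whole first half of codeword $e(i)$. That would give an earlier occurrence of $S[i..e(i)]$ in $\Delta S$, and the separators force this occurrence to lie in $S$. So the next phrase starts in the first half of codeword $e(i)$.

Finally, the fragment $h_1(S[1])h_0(S[2])$ is novel. So the first phrase starting inside $E(S)$ starts in codeword 1 or 2. The fixed prefix $E(\Delta S[1..2])$ determines which one, and how many phrases precede it. Both 1 and 2 are phrase starts in $S$, so from there on the two parses correspond phrase by phrase. ∎

### Step 4: parameters

By the assumptions on $\alpha$ and $\beta$, we can choose $\mu>\alpha/2$ such that
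$$2\mu<\min(\zeta,2/3),\qquad \beta<\theta:=\min(\zeta,1-\mu).$$
Then $2\mu<\theta$.

Given a list of $A\ge2$ assignments, put
$$\nu=A^{1/\theta},\qquad m=\lceil\nu^\mu\rceil,\qquad g=\lceil A/m^2\rceil .$$
We have $m^2=O(A)$, so $gm^2=O(A)$. Pad the list to size $gm^2$ with copies of one assignment. Their contribution can be evaluated directly and subtracted at each query.

For some $\kappa=(s\log A)^{O(1)}$, the binary strings $E(\Delta S_y)$ have length at most $\kappa\nu^{\theta+\mu}\le\kappa\nu$. They have at most $\kappa A\le\kappa\nu^\zeta$ phrases, since a run of equal codewords can be split into $O(w)$ old fragments. With a suitable $\kappa$, the phrase bound also holds while switch codewords are being rewritten bit by bit, and after one more run is appended.

Append to $S_y$ a run of a new letter, so that the encoded length $n$ satisfies $\kappa^{1/\zeta}\nu\le n=O(\kappa^{1/\zeta}\nu)$. This changes only the constant $C$, and it ensures that $z\le n^\zeta$ throughout.

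Initialize the assumed data structure for one value of $y$. Determine the total additive constant of Lemmas 9 and 10 by querying $z$ and evaluating $\Phi$ on the list directly. This takes polynomial time.

For any new $y$, set the switches using $O(gsw)$ substitutions and query $z$ once. Lemmas 9 and 10 give the required count. The time is
$$(s\log A)^{O(1)}\left(A\,\nu^{\alpha-2\mu}+\nu^\beta\right)\le A^{1-\eta}s^{O(1)}$$
for some $\eta>0$, because $\alpha<2\mu$ and $\beta<\theta$. This proves (i).

For (ii), let $x$ consist of $\lfloor\gamma v\rfloor$ of the variables, and list all $A=2^{\lfloor\gamma v\rfloor}$ assignments to them. Choose the constant $\gamma>0$ small enough that preprocessing takes $2^{v/2}s^{O(1)}$ time. Query all $2^v/A$ assignments to the remaining variables and add the answers. The total time is $(2^{v/2}+2^vA^{-\eta})s^{O(1)}$, which proves (ii) after decreasing $\eta$. Since only the total time matters here, (ii) also follows from amortized bounds. ∎
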